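\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thr}{Theorem}
\newtheorem{lmm}{Lemma}[section]
\newtheorem{prp}[lmm]{Proposition}
\newtheorem{defn}[lmm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Schw}{\mathcal{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\PF}{\mathcal{Z}}
\newcommand{\Mq}{\mathscr{M}}
\newcommand{\Mt}{\widetilde{\mathscr{M}}}
\newcommand{\Orb}{\mathscr{L}}
\newcommand{\Wm}{\mathscr{W}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\title{A Short Proof of Existence, Uniqueness and Total Mass\\ of the Schwarzian Measure}
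\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bauerschmidt, Losev and Wildemann proved that a change of variables formula singles out one finite measure
on $\Diff^1(\T)/\PSL(2,\R)$, the Schwarzian Field Theory, and they computed its total mass.
We give a short and elementary proof of their theorem.
Differentiating the formula at the identity gives a recursion for the moments of the Fourier coefficients of $\phi'\circ\phi^{-1}$.
Its first two cases yield the partition function, and induction yields uniqueness.
Existence follows from the classical Girsanov theorem, applied before the path is conditioned to close up.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

In physics, the Schwarzian Field Theory describes the Sachdev--Ye--Kitaev model at low energy \cite{MS}
and the boundary of Jackiw--Teitelboim gravity \cite{SSS}.
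Its field is a reparametrisation $\phi$ of the circle $\T=\R/\Z$, taken modulo post-composition with the M\"obius group $G=\PSL(2,\R)$.
For a parameter $\sigma>0$, fixed throughout, the formal path integral is
\begin{equation}\label{eq:formal}
  \exp\left\{\frac1{\sigma^2}\int_\T\big[\Schw_\phi+2\pi^2\phi'^{\,2}\big]\dd\tau\right\}
  \prod_{\tau\in\T}\frac{\dd\phi(\tau)}{\phi'(\tau)},
  \qquad
  \Schw_\phi=\Big(\frac{\phi''}{\phi'}\Big)'-\frac12\Big(\frac{\phi''}{\phi'}\Big)^2,
\end{equation}
divided by the volume of $G$.
Stanford and Witten \cite{SW} evaluated it by formal localisation,
and Belokurov and Shavgulidze \cite{BS} proposed to express it through a Brownian bridge.
Bauerschmidt, Losev and Wildemann \cite{BLW} then proved that the transformation rule suggested by \eqref{eq:formal}
defines a unique measure, which has the predicted mass.

This paper reproves their theorem in full, using only textbook facts, which are listed in Section~\ref{sec:prelim}.
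The two proofs are compared in Section~\ref{sec:literature}.

\subsection{Main result for the Schwarzian measure}

Let $\nu_H$ be the Haar measure of $G$, normalised as in \eqref{eq:haar} below.
A Borel measure $\Mq$ on $\Diff^1(\T)/G$ is a \emph{quotient} of a Borel measure $\Mt$ on $\Diff^1(\T)$ if
\begin{equation}\label{eq:quotient}
  \int F\dd\Mt=\int F^\flat\dd\Mq,
  \qquad\text{where}\quad
  F^\flat(\phi)=\int_G F(g\circ\phi)\dd\nu_H(g),
\end{equation}
for all continuous $F\colon\Diff^1(\T)\to[0,\infty]$.
The function $F^\flat$ is $G$-invariant, and lower semicontinuous by Fatou's lemma, so it is a Borel function on the quotient space.
We write $\psi^*\Mt(A)=\Mt(\psi\circ A)$ and
\begin{equation}
  \En(\phi)=\int_\T\phi'(\tau)^2\dd\tau .
\end{equation}

\begin{thr}[{\cite[Theorem~1]{BLW}}]\label{thm:main}
  Up to a positive factor, exactly one non-zero $G$-invariant Borel measure $\Mt$ on $\Diff^1(\T)$
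  has a finite quotient $\Mq$ and satisfies, for all $\psi\in\Diff^3(\T)$,
  \begin{equation}\label{eq:cov}
    \frac{\dd\psi^*\Mt}{\dd\Mt}(\phi)
    =\exp\left\{\frac1{\sigma^2}\int_\T\Big[\Schw_{\tan(\pi\psi-\pi/2)}\big(\phi(\tau)\big)-2\pi^2\Big]\phi'(\tau)^2\dd\tau\right\}.
  \end{equation}
  The quotient is determined by $\Mt$. Under the normalisation
  \begin{equation}\label{eq:norm}
    \int e^{-2\pi^2\En/\sigma^2}\dd\Mt=\frac1{\sqrt{2\pi\sigma^2}},
  \end{equation}
  its total mass is
  \begin{equation}\label{eq:mass}
    \Mq\big(\Diff^1(\T)/G\big)=\left(\frac{2\pi}{\sigma^2}\right)^{3/2}\exp\left(\frac{2\pi^2}{\sigma^2}\right).
  \end{equation}
\end{thr}

The conventions \eqref{eq:quotient} and \eqref{eq:norm} are those of \cite[Section~3.1]{BLW}.
The right-hand side of \eqref{eq:norm} is the $\zeta$-regularised partition function of a Brownian bridge:
it equals $(\pi\det_\zeta)^{-1/2}$, where $\det_\zeta=2\sigma^2$ is the determinant of the Dirichlet Laplacian on an interval of length $\sigma^2$.

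\subsection{Reduction to orbital measures}

Following \cite{BS,BLW}, we replace $\pi^2$ in \eqref{eq:formal} by a real parameter $\lambda$, called $\alpha^2$ there.
It is convenient to describe $\phi$ by the positive continuous function $\ell_\phi=\phi'\circ\phi^{-1}$.
Substituting $x=\phi(\tau)$ shows that, for $q\in C(\T)$,
\begin{equation}\label{eq:ell}
  \int_\T q(\phi)\,\phi'^{\,2}\dd\tau=\int_\T q\,\ell_\phi\dd x,
  \qquad
  \int_\T\frac{\dd x}{\ell_\phi}=1 .
\end{equation}

\begin{defn}
  A non-zero Borel measure $\Orb$ on $\Diff^1(\T)$ is \emph{$\lambda$-orbital} if, for all $\psi\in\Diff^3(\T)$ and all Borel $F\geq0$,
  \begin{equation}\label{eq:orbital}
    \int F\dd\Orb
    =\int F(\psi\circ\phi)\exp\left\{\frac1{\sigma^2}\int_\T\big[\Schw_\psi+2\lambda(\psi'^{\,2}-1)\big]\ell_\phi\dd x\right\}\dd\Orb(\phi).
  \end{equation}
\end{defn}

The chain rule gives $\Schw_{\tan(\pi\psi-\pi/2)}=\Schw_\psi+2\pi^2\psi'^{\,2}$, so \eqref{eq:cov} says that $\Mt$ is $\pi^2$-orbital.
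For $\psi\in G$ this Schwarzian equals $2\pi^2$, so \eqref{eq:cov} includes $G$-invariance.
Since $\En(\psi\circ\phi)-\En(\phi)=\int(\psi'^{\,2}-1)\ell_\phi$, a measure $\Orb^0$ is $0$-orbital if and only if
\begin{equation}\label{eq:family}
  \dd\Orb^\lambda=e^{2\lambda\En/\sigma^2}\dd\Orb^0
\end{equation}
is $\lambda$-orbital.
Let $\PF(\lambda)\in(0,\infty]$ be the total mass of $\Orb^\lambda$.
We call $\Orb^0$ \emph{regular} if $\PF(\lambda_0)<\infty$ for some $\lambda_0\in\R$.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:schwarzian} from the next three statements, which are Theorems~2--4 of \cite{BLW}.
We prove the first two in Section~\ref{sec:orbital} and the third in Section~\ref{sec:construction}.

\begin{thr}\label{thm:unique}
  Any two regular $0$-orbital measures are proportional.
\end{thr}

\begin{thr}\label{thm:partition}
  A regular $0$-orbital measure is finite, and for $\lambda=\alpha^2<\pi^2$,
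  \begin{equation}\label{eq:partition}
    \frac{\PF(\lambda)}{\PF(0)}
    =e^{2\lambda/\sigma^2}\prod_{n\geq1}\Big(1-\frac{\lambda}{\pi^2n^2}\Big)^{-1}
    =\frac{\alpha}{\sin\alpha}\,e^{2\alpha^2/\sigma^2}.
  \end{equation}
\end{thr}

\begin{thr}\label{thm:exist}
  Let $\xi$ be a Brownian bridge on $[0,1]$ from $0$ to $0$ with variance $\sigma^2$, and let $\Theta$ be independent and uniform on $\T$.
  Let $\mu$ be $(2\pi\sigma^2)^{-1/2}$ times the law of $\Theta+\mathsf P_\xi$, where
  \begin{equation}
    \mathsf P_\xi(t)=\frac{\int_0^te^{\xi_s}\dd s}{\int_0^1e^{\xi_s}\dd s}.
  \end{equation}
  Then $\mu$ is $0$-orbital.
\end{thr}

\subsection{Related literature}\label{sec:literature}

The proof in \cite{BLW} is the only complete proof of Theorem~\ref{thm:main} known to us,
and recent applications such as \cite{LosevHigh,GMWYZ} quote the result from there.
Losev \cite{LosevCorr} gives a different characterisation of the measure, by its correlation functions.

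For Theorems~\ref{thm:unique} and~\ref{thm:partition}, the argument of \cite{BLW} passes to pinned measures by means of a uniqueness theorem for disintegrations.
It extends the change of variables formula to maps whose second derivative jumps, and constructs suitable such maps from Hill's equation.
Here these steps are replaced by the recursion of Proposition~\ref{prp:recursion}.
We keep two of their ideas: to identify the measure through the law of $\ell_\phi$,
and to obtain a differential equation for $\PF$ by averaging $\phi'(t)$ over $t$.
The use of infinitesimal Virasoro covariance to determine moments is familiar from measures on planar loops,
see Kontsevich--Suhov \cite{KS}, Chavez--Pickrell \cite{CP} and Baverez--Jego \cite{BJ}.

The measure $\mu$ and its quasi-invariance go back to Shavgulidze \cite{Sh} and the Malliavins \cite{MM}.
See also \cite{Pickrell}, and \cite{Triestino}, where the density is written as an exponential of Girsanov type.
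Because $\mathsf P_\xi(t)$ depends on the future of $\xi$, the proof of Theorem~\ref{thm:exist} in \cite{BLW} uses Malliavin calculus,
and evaluates a Skorokhod integral and a Carleman--Fredholm determinant.
We avoid both by leaving the length and the initial slope of the path free, which makes post-composition adapted.
Paths of free length also appear in \cite{LosevCorr,LosevHigh}.

The limit $\lambda\nearrow\pi^2$ in Section~\ref{sec:schwarzian} follows \cite{BS,BLW}.
In particular, Lemma~\ref{lem:average} and its proof by Jensen's inequality are from \cite[Section~3.2]{BLW}; we only shorten the calculation.
We observe that this lemma also supplies a weight $w$ with $w^\flat=1$.
The classical construction of quotients from such a weight (cf.\ \cite[Chapter~VII, \S2]{Bourbaki}) then replaces the general theory of \cite[Appendix~B]{BLW}.

\subsection{Preliminaries and notation}\label{sec:prelim}

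We write $e_n(x)=e^{2\pi inx}$, and $\Diff^k(\T)$ for the group of orientation-preserving $C^k$-diffeomorphisms with the $C^k$ topology.
The elements of $G$ and its Haar measure are given by
\begin{equation}\label{eq:haar}
  e_1\big(g(x)\big)=e_1(a)\,\frac{e_1(x)-z}{1-\bar z\,e_1(x)},
  \qquad
  \dd\nu_H(g)=\frac{4\rho\dd\rho\dd\theta\dd a}{(1-\rho^2)^2},
\end{equation}
where $z=\rho\,e_1(\theta)$, $\rho\in[0,1)$ and $\theta,a\in\T$.
As $G$ is unimodular, $\nu_H$ is invariant under both translations and under inversion.
Each $G$-orbit in $\Diff^1(\T)$ contains exactly one map fixing $0,\frac13,\frac23$, and this map depends continuously on the orbit (cf.\ \cite{BSquot}).
Hence $\Diff^1(\T)/G$ is homeomorphic to a subset of $\Diff^1(\T)$, and is metrisable.

Besides It\^o's formula and Euler's product for the sine, we use the following facts.
\begin{enumerate}
\item (Fej\'er) The Ces\`aro means of the Fourier series of $f\in C(\T)$ converge uniformly to $f$.
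\item A measure on $[0,\infty)$ is determined by its Laplace transform on any half-line where that transform is finite \cite[Section~XIII.1]{Feller}.
\item The law of a random vector $V\in\R^d$ with $\E e^{c|V|}<\infty$ for some $c>0$ is determined by its mixed moments.
\item (Girsanov) Let $B$ be a Brownian motion on $[0,1]$ with variance $\sigma^2$, and let $\gamma$ be bounded and progressively measurable.
  Then $B_t+\int_0^t\gamma_s\dd s$ is such a Brownian motion under the probability measure with density
  \begin{equation}\label{eq:girsanov}
    \exp\left\{-\frac1{\sigma^2}\int_0^1\gamma_t\dd B_t-\frac1{2\sigma^2}\int_0^1\gamma_t^2\dd t\right\},
  \end{equation}
  see \cite[Chapter~VIII]{RY}.
\end{enumerate}

\section{Partition function and uniqueness of orbital measures}\label{sec:orbital}

Let $\Orb^0$ be a regular $0$-orbital measure.
Since $\PF$ is increasing, $\PF(\lambda_0)<\infty$ for some $\lambda_0\leq0$.
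Fix $\lambda<\lambda_0$ and write $\langle\,\cdot\,\rangle$ for the expectation under $\Orb^\lambda/\PF(\lambda)$.
Then $\langle e^{c\En}\rangle<\infty$ for some $c>0$.

\subsection{Moment recursion from change of variables}

Fix $t\in\T$ and consider the Fourier coefficients of $\ell_\phi$ as seen from the point $\phi(t)$:
\begin{equation}
  A_m=\int_\T e_m(x)\,\ell_\phi\big(\phi(t)+x\big)\dd x,\qquad m\in\Z.
\end{equation}
They satisfy $\overline{A_m}=A_{-m}$ and $|A_m|\leq A_0=\En$. Put $\kappa_n=4(\pi^2n^2-\lambda)/\sigma^2>0$.

\begin{prp}\label{prp:recursion}
  Let $k\geq0$ and $n,m_1,\dots,m_k\in\Z$, and set $p=n+m_1+\dots+m_k$. Then
  \begin{equation}\label{eq:recursion}
    n\kappa_n\Big\langle A_n\prod_{j=1}^kA_{m_j}\Big\rangle
    =\sum_{j=1}^k(m_j+2n)\Big\langle A_{m_j+n}\prod_{l\neq j}A_{m_l}\Big\rangle
    -p\,\Big\langle\prod_{j=1}^kA_{m_j}\Big\rangle .
  \end{equation}
\end{prp}

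\begin{proof}
  Let $L_m(\phi)=\int e_m\ell_\phi$, so that $A_m=e_{-m}(\phi(t))L_m$, and take the integrable function
  \[
    F(\phi)=e_{-p}\big(\phi(t)\big)\prod_{j=1}^kL_{m_j}(\phi).
  \]
  We apply \eqref{eq:orbital} to $\psi_s=\mathrm{id}+sv$, with $v\in C^\infty(\T)$ real and $|s|$ small, and differentiate at $s=0$.
  By \eqref{eq:ell},
  \begin{equation}\label{eq:Lm}
    L_m(\psi_s\circ\phi)=\int_\T e_m(\psi_s)\,\psi_s'^{\,2}\,\ell_\phi\dd x .
  \end{equation}
  As $\En\geq1$, the $s$-derivative of the integrand in \eqref{eq:orbital} is therefore at most $C\En^{k+1}e^{C|s|\En}$ in absolute value.
  For small $|s|$ this has an integrable majorant, so we may differentiate under the integral.
  With $D_vF(\phi)=\partial_sF(\psi_s\circ\phi)|_{s=0}$, the result is
  \begin{equation}\label{eq:ward}
    \langle D_vF\rangle=-\frac1{\sigma^2}\Big\langle F\int_\T(v'''+4\lambda v')\,\ell_\phi\dd x\Big\rangle .
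  \end{equation}
  Extend both sides complex-linearly in $v$, and take $v=e_n/(2\pi i)$.
  The right-hand side becomes $n\kappa_n\langle FL_n\rangle$, which is the left-hand side of \eqref{eq:recursion}.
  Moreover, using \eqref{eq:Lm},
  \[
    D_vL_m=(m+2n)L_{m+n},\qquad D_v\,e_{-p}\big(\phi(t)\big)=-p\,e_{n-p}\big(\phi(t)\big).
  \]
  By the product rule, $\langle D_vF\rangle$ is the right-hand side of \eqref{eq:recursion}.
\end{proof}

\subsection{Partition function}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
  Write $\beta_m=\langle A_m\rangle$. The case $k=0$ of \eqref{eq:recursion} gives
  \begin{equation}\label{eq:first}
    \beta_n=-1/\kappa_n\qquad(n\neq0),
  \end{equation}
  so $\sum_m|\beta_m|<\infty$. The case $k=1$ gives, for $0<|m|\leq|n|$,
  \[
    |\langle A_nA_m\rangle|
    =\frac{|(m+2n)\beta_{m+n}-(m+n)\beta_m|}{|n|\,\kappa_n}
    \leq|\beta_n|\big(3|\beta_{m+n}|+2|\beta_m|\big).
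  \]
  By symmetry in $m$ and $n$, it follows that $\sum_{m,n\neq0}|\langle A_nA_m\rangle|\leq10(\sum_m|\beta_m|)^2<\infty$.
  Since $\overline{A_m}=A_{-m}$, the series $\sum_{n\in\Z}A_n$ thus converges in $L^2$.
  By Fej\'er's theorem its sum is $\ell_\phi(\phi(t))=\phi'(t)$. Taking expectations and using \eqref{eq:first},
  \[
    \langle\phi'(t)\rangle=\langle\En\rangle-\sum_{n\neq0}\frac1{\kappa_n}.
  \]
  This holds for every $t$, and the left-hand side has integral $1$ over $t\in\T$. Hence, for all $\lambda<\lambda_0$,
  \begin{equation}
    \frac{\dd}{\dd\lambda}\log\PF(\lambda)=\frac2{\sigma^2}\langle\En\rangle
    =\frac2{\sigma^2}+\sum_{n\geq1}\frac1{\pi^2n^2-\lambda}.
  \end{equation}
  Integrating, we find $C\in(0,\infty)$ such that, for $\lambda<\lambda_0$,
  \begin{equation}\label{eq:Y}
    \PF(\lambda)=Ce^{2\lambda/\sigma^2}\prod_{n\geq1}\Big(1-\frac\lambda{\pi^2n^2}\Big)^{-1}=C\,\E e^{\lambda Y},
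    \qquad Y=\frac2{\sigma^2}+\sum_{n\geq1}\frac{\eta_n}{\pi^2n^2},
  \end{equation}
  where the $\eta_n$ are independent exponential variables of mean one.
  By uniqueness of Laplace transforms, the image of $\Orb^0$ under $2\En/\sigma^2$ is $C$ times the law of $Y$.
  Therefore $\PF(0)=C$, and \eqref{eq:Y} holds for all $\lambda<\pi^2$.
  Euler's product gives the last expression in \eqref{eq:partition}.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
  By Theorem~\ref{thm:partition} we may take $\lambda_0=0$ and $\lambda=-1$. Let $t=0$.
  In view of \eqref{eq:family}, it suffices to show that $\langle\,\cdot\,\rangle$ is the same for all regular $\Orb^0$.

  The moments of $A_0=\En$ are determined by \eqref{eq:partition}.
  Every other monomial in the $A_m$ has a factor $A_n$ with $n\neq0$, so \eqref{eq:recursion} expresses its expectation through moments of lower degree.
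  By induction, all mixed moments of the $A_m$ and of their conjugates $A_{-m}$ are determined.
  Since $|A_m|\leq\En$ and $\langle e^{c\En}\rangle<\infty$, so is the law of the sequence $(A_m)_{m\in\Z}$.

  By Fej\'er's theorem, $\ell_\phi(\phi(0)+\cdot)$ is a measurable function of this sequence.
  The same is then true of $\phi-\phi(0)$, which is the inverse of $x\mapsto\int_0^x\dd y/\ell_\phi(\phi(0)+y)$.
  So the law of $\phi-\phi(0)$ is determined.
  Finally, \eqref{eq:orbital} gives invariance under the rotations $\phi\mapsto\phi+\theta$, whence
  \[
    \langle F(\phi)\rangle=\Big\langle\int_\T F\big(\phi-\phi(0)+\theta\big)\dd\theta\Big\rangle
  \]
  for all Borel $F\geq0$. This determines the law of $\phi$.
\end{proof}

\section{Schwarzian measure}\label{sec:schwarzian}

\subsection{Quotient measure and proof of Theorem~\ref{thm:main}}

The following criterion turns the partition function of the orbital measures into the mass of the quotient.

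\begin{prp}\label{prp:quotient}
  Let $\Mt$ be a $G$-invariant Borel measure on $\Diff^1(\T)$, and put $m(\eps)=\eps\int e^{-\eps\En}\dd\Mt$.
  Then $\Mt$ has a finite quotient if and only if $m(\eps)$ has a finite limit as $\eps\searrow0$.
  In that case the quotient is unique, and its total mass is this limit.
\end{prp}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The non-zero solutions of \eqref{eq:cov} are the measures $\Mt=\Orb^{\pi^2}$ with $\Orb^0$ a $0$-orbital measure.
  They are $G$-invariant, and
  \[
    m(\eps)=\eps\,\PF(\alpha^2)\qquad\text{for}\quad\eps=2(\pi^2-\alpha^2)/\sigma^2 .
  \]
  If $\Mt$ has a finite quotient, then $\Orb^0$ is regular by Proposition~\ref{prp:quotient}, and Theorem~\ref{thm:unique} gives uniqueness.
  For existence take $\Orb^0=\mu$ from Theorem~\ref{thm:exist}.
  Then $\PF(0)=(2\pi\sigma^2)^{-1/2}$, which is \eqref{eq:norm}, and Theorem~\ref{thm:partition} gives
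  \[
    m(\eps)=\frac{2(\pi^2-\alpha^2)}{\sigma^2}\,\frac{\alpha}{\sin\alpha}\,\frac{e^{2\alpha^2/\sigma^2}}{\sqrt{2\pi\sigma^2}}
    \;\longrightarrow\;\left(\frac{2\pi}{\sigma^2}\right)^{3/2}e^{2\pi^2/\sigma^2}
    \qquad\text{as }\alpha\nearrow\pi .
  \]
  By Proposition~\ref{prp:quotient}, $\Mt$ has a unique quotient, with mass \eqref{eq:mass}.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:quotient}}

\begin{lmm}\label{lem:average}
  For $\eps>0$ the function $J_\eps=\eps\,(e^{-\eps\En})^\flat$ is continuous and satisfies $0<J_\eps\leq1$.
  Moreover, $J_\eps\to1$ pointwise as $\eps\searrow0$.
\end{lmm}

\begin{proof}
  For $g$ as in \eqref{eq:haar} we have $g'(x)=P_\rho(x-\theta)$, where $P_\rho=\sum_n\rho^{|n|}e_n$ is the Poisson kernel.
  Use the coordinate $r=\int P_\rho^2=(1+\rho^2)/(1-\rho^2)\in[1,\infty)$, in which $\dd\nu_H=\dd r\dd\theta\dd a$.
  The probability densities $K_r=P_\rho^2/r$ form an approximate identity as $r\to\infty$, because $P_\rho\to0$ uniformly away from $0$.
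  By \eqref{eq:ell}, $\En(g\circ\phi)=r\,(K_r*\ell_\phi)(\theta)$.
  This is at least $r\min\phi'$, so $J_\eps$ is continuous by dominated convergence.
  Substituting $s=\eps r$,
  \[
    J_\eps(\phi)=\int_\eps^\infty\!\!\int_\T\exp\big\{-s\,(K_{s/\eps}*\ell_\phi)(\theta)\big\}\dd\theta\dd s .
  \]
  The inner integral is at most $\int_\T e^{-s\ell_\phi}\dd x$ by Jensen's inequality, and it converges to this bound as $\eps\searrow0$.
  The integral of the bound over $s>0$ is $\int_\T\dd x/\ell_\phi=1$.
  Hence $J_\eps\leq1$, and $J_\eps\to1$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:quotient}]
  If $\Mq$ is any quotient, then $m(\eps)=\int J_\eps\dd\Mq$.
  By Lemma~\ref{lem:average} and Fatou's lemma, this tends to the total mass of $\Mq$, finite or not.

  It remains to construct a quotient, and to show that it is unique, when the limit is finite.
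  In this case $\Mt$ is $\sigma$-finite.
  The continuous function $w=e^{-\En}/J_1$ satisfies $w^\flat=1$.
  Let $\Mq$ be the image of $w\dd\Mt$ in $\Diff^1(\T)/G$.
  Tonelli's theorem, the invariance of $\Mt$, and the invariance of $\nu_H$ under inversion give
  \begin{align*}
    \int F^\flat\dd\Mq
    &=\int_G\int F(g\circ\phi)\,w(\phi)\dd\Mt(\phi)\dd\nu_H(g)\\
    &=\int F(\phi)\int_Gw(g^{-1}\circ\phi)\dd\nu_H(g)\dd\Mt(\phi)=\int F\dd\Mt .
  \end{align*}
  So $\Mq$ is a quotient.
  For continuous $H\geq0$ on $\Diff^1(\T)/G$ we have $(wH)^\flat=H$, so all quotients give $H$ the same integral.
  Being finite measures on a metrisable space, they coincide.
\end{proof}

\section{Construction of orbital measures}\label{sec:construction}

It remains to prove Theorem~\ref{thm:exist}.
Let $\mathcal X$ be the space of $C^1$ paths $\phi\colon[0,1]\to\T$ with $\phi'>0$, with the $C^1$ topology.
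The failure of a path to close up is measured by
\begin{equation}
  u(\phi)=\int_0^1\phi'\dd t-1,\qquad b(\phi)=\log\phi'(1)-\log\phi'(0),
\end{equation}
and $\Diff^1(\T)$ is the closed subset $\{u=b=0\}$ of $\mathcal X$.
Let $B$ be a Brownian motion with variance $\sigma^2$ and $B_0=0$.
Define $\Wm$ as the image of $\dd\Theta\dd y\,\Prob(\dd B)$ under
\begin{equation}\label{eq:open}
  \phi(t)=\Theta+\int_0^te^{y+B_s}\dd s,\qquad\Theta\in\T,\ y\in\R .
\end{equation}
We first change variables in $\Wm$ and then condition on $u=b=0$.

\subsection{Change of variables for open paths}

\begin{lmm}\label{lem:open}
  Let $\psi\in\Diff^3(\T)$ and $h=\psi''/\psi'$. For all Borel $F\geq0$ on $\mathcal X$,
  \begin{equation}
    \int F\dd\Wm=\int F(\psi\circ\phi)\,R(\phi)\,\psi'\big(\phi(0)\big)\dd\Wm(\phi),
  \end{equation}
  where
  \begin{equation}\label{eq:R}
    \log R(\phi)=\frac1{\sigma^2}\int_0^1\Schw_\psi(\phi)\,\phi'^{\,2}\dd t
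    +\left[\frac12\log\psi'(\phi)-\frac{h(\phi)\,\phi'}{\sigma^2}\right]_{t=0}^{t=1}.
  \end{equation}
\end{lmm}

\begin{proof}
  Fix $\Theta$ and $y$. The process $\gamma_t=h(\phi(t))\phi'(t)=\partial_t\log\psi'(\phi(t))$ is adapted to $B$,
  and $\psi\circ\phi$ is the path \eqref{eq:open} with data
  \[
    \widetilde\Theta=\psi(\Theta),\qquad
    \widetilde y=y+\log\psi'(\Theta),\qquad
    \widetilde B_t=B_t+\int_0^t\gamma_s\dd s .
  \]
  Since $h(\phi(t))$ is $C^1$ in $t$, It\^o's formula gives
  \[
    \dd\gamma_t=h'(\phi)\,\phi'^{\,2}\dd t+\gamma_t\dd B_t+\tfrac12\sigma^2\gamma_t\dd t .
  \]
  Solving for $\gamma_t\dd B_t$ and using $\Schw_\psi=h'-\frac12h^2$, we see that the exponential \eqref{eq:girsanov} equals $R(\phi)$ almost surely.

  Let $T$ be the first time that $\widetilde B$ reaches a level $N>0$.
  Up to time $T$, the drift $\gamma_t=(h/\psi')(\phi(t))\,e^{\widetilde y+\widetilde B_t}$ is bounded,
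  so Girsanov's theorem applies to $\gamma\mathbf 1_{[0,T]}$.
  The shifted process agrees with $\widetilde B$ up to $T$, so it stays below $N$ on $[0,1]$ exactly when $\widetilde B$ does.
  On that event it equals $\widetilde B$ and the density equals $R(\phi)$. Thus, for Borel $f\geq0$,
  \[
    \E\big[f(B);\,\max B<N\big]=\E\big[f(\widetilde B)R(\phi);\,\max\widetilde B<N\big].
  \]
  Letting $N\to\infty$ gives $\E f(B)=\E[f(\widetilde B)R(\phi)]$.
  Choose $f(B)$ to be the value of $F$ at the path with data $(\widetilde\Theta,\widetilde y,B)$,
  and integrate against $\dd\widetilde\Theta\dd\widetilde y=\psi'(\Theta)\dd\Theta\dd y$.
\end{proof}

\subsection{Closing the path: Proof of Theorem~\ref{thm:exist}}

Let $\delta_\eps$ be $\eps^{-2}$ times the indicator function of $\{\phi\in\mathcal X: u(\phi),b(\phi)\in[0,\eps]\}$.

\begin{lmm}\label{lem:close}
  For all $\psi\in\Diff^3(\T)$ and all bounded continuous $H$ on $\mathcal X$,
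  \begin{equation}\label{eq:close}
    \lim_{\eps\searrow0}\int H(\phi)\,\delta_\eps(\psi\circ\phi)\,\psi'\big(\phi(0)\big)\dd\Wm(\phi)=\int H\dd\mu .
  \end{equation}
\end{lmm}

\begin{proof}
  In \eqref{eq:open} we have $b=B_1$, and $B_t=\xi_t+bt$ with a Brownian bridge $\xi$ independent of $b$.
  For fixed $B$, replace the variable $y$ by $u=e^y\int_0^1e^{B_s}\dd s-1$. Then
  \begin{equation}\label{eq:coordinates}
    \phi=\Theta+(1+u)\,\mathsf P_{B},
    \qquad
    \dd\Wm=\frac{e^{-b^2/(2\sigma^2)}}{\sqrt{2\pi\sigma^2}\,(1+u)}\dd u\dd b\dd\Theta\,\Prob(\dd\xi).
  \end{equation}
  Since $\psi'$ is periodic with integral $1$,
  \[
    u(\psi\circ\phi)=\int_0^u\psi'(\Theta+x)\dd x,
    \qquad
    b(\psi\circ\phi)=b+\log\frac{\psi'(\Theta+u)}{\psi'(\Theta)} .
  \]
  Fix $\Theta$ and $\xi$.
  The factor $\delta_\eps(\psi\circ\phi)$ confines $u$ to an interval $[0,u_\eps]$, where $u_\eps\leq\eps/\min\psi'$ and $u_\eps/\eps\to1/\psi'(\Theta)$.
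  For each such $u$, it confines $b$ to an interval of length $\eps$.
  This region has area $\eps u_\eps$ and shrinks to the origin.
  By \eqref{eq:coordinates}, the integral over $(u,b)$ in \eqref{eq:close} therefore tends to $(2\pi\sigma^2)^{-1/2}H(\Theta+\mathsf P_\xi)$,
  and it is bounded uniformly in $\eps,\Theta,\xi$.
  Dominated convergence gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
  Fix $\psi\in\Diff^3(\T)$.
  Let $F\geq0$ be bounded and continuous on $\mathcal X$, and suppose first that it vanishes when $\max\phi'$ exceeds some constant.
  By \eqref{eq:R}, the function $H(\phi)=F(\psi\circ\phi)R(\phi)$ is then bounded and continuous.
  Lemma~\ref{lem:open} applied to $F\delta_\eps$ reads
  \[
    \int F\,\delta_\eps\dd\Wm=\int H(\phi)\,\delta_\eps(\psi\circ\phi)\,\psi'\big(\phi(0)\big)\dd\Wm(\phi).
  \]
  Let $\eps\searrow0$ and use Lemma~\ref{lem:close} on both sides, with the identity in place of $\psi$ on the left.
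  On $\Diff^1(\T)$ the boundary term in \eqref{eq:R} vanishes, so we obtain
  \begin{equation}\label{eq:final}
    \int F\dd\mu=\int F(\psi\circ\phi)\exp\left\{\frac1{\sigma^2}\int_\T\Schw_\psi(\phi)\,\phi'^{\,2}\dd\tau\right\}\dd\mu(\phi).
  \end{equation}
  Monotone convergence removes the restriction on the support of $F$.
  The two sides of \eqref{eq:final} thus define finite measures on the metrisable space $\mathcal X$ that agree on bounded continuous functions.
  Hence \eqref{eq:final} holds for all Borel $F\geq0$.
  By \eqref{eq:ell}, this is \eqref{eq:orbital} with $\lambda=0$.
\end{proof}

\end{document}
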